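# Scalable Quantum Computation with Vibrationally Excited Macromolecules at Fixed Field Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A helical chain of identical anharmonic subunits, driven by one uniform polarization-shaped field, is proved to be a scalable quantum computer. Any circuit of $L$ gates on $n$ subunits is realized with error $\epsilon$ in a time polynomial in $n$, $L$ and $1/\epsilon$. The peak field, the bound on its slew rate and the permanent couplings are independent of all three. Any finite-range potential coupling is allowed, provided it is below a fixed threshold, or the chain is regular and the field bound is above a fixed threshold. The pulses are constructed in polynomial time, without propagating a wave function. The proof is for a closed molecule with each subunit represented on a finite grid.

---

Vibrational levels of molecules were proposed as qubits by Tesch and de Vivie-Riedle [1]. They used optimal control theory (OCT) to compute a universal gate set for two modes of acetylene, with efficiencies of at least 90%. They also suggested macromolecules of repeated subunits as a route to large registers. Later calculations controlled the gate phases [2], reached four qubits [3] and gave two-qubit fidelities above 0.9999 [4]. The cost of such calculations is exponential in the number of qubits. Large molecules also pose a physical problem, noticed early for Lloyd's pulsed polymer [5,6]: their couplings cannot be switched off.

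General results on global control do not remove this problem. Lie-algebraic universality [7] gives no polynomial time bound. Werner [8], building on Cesa and Pichler [9], obtains such a bound for a globally driven Ising model, with couplings that grow as $Ln^3/\epsilon$. Onorati *et al.* [10] keep all strengths bounded, but modulate the interactions themselves at frequencies that grow with $n$. Constant couplings suffice if they are specially designed [11]. Given couplings can be suppressed by bounded fields [12,13], but at fixed field strength the error bound stops improving at a finite order. The rigorous many-body expansions for periodic and aperiodic driving have the same limitation [14,15].

In this Letter we prove that a helical macromolecule has no such error floor. To our knowledge this is the first polynomial-time universality theorem for permanent couplings of arbitrary form in which neither the molecule nor the field bound changes with the size or accuracy of the computation.

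We first state the model and the results, and introduce a measure for errors. We then build gates from an echo pulse, and a better echo from these gates. Iteration proves the results. Finally the conditions for a realization are discussed.

The molecule is a chain of $n$ subunits, called sites, fixed in space. As in Ref. [1], the nuclear coordinates are represented on a grid, so that potentials and dipole moments are diagonal. A site may contain several modes. Its grid points are $|a\rangle$, $a\in\mathbb Z_d$, with $d\ge2$. With $\hbar=1$, the Hamiltonian in a field $E(t)\in\mathbb R^3$ is $H-E(t)\cdot M$, where

$$
H=\sum_{j=1}^n h_j+\sum_{j=1}^{n-r}v_j,\qquad
M=\sum_{j,a}O(x_j)\mu_a\,|a\rangle\langle a|_j,\qquad x_j=x+j\theta . \tag{1}
$$

Here $h$ is the Hamiltonian of one subunit and $\mu_a\in\mathbb R^3$ is its dipole surface. The matrix $O(x)$ rotates by $x$ about the helix axis $z$, and $\theta$ is the twist per site. The coupling $v_j$ is any real function of the grid points of sites $j,\dots,j+r$, with $|v_j|\le J$. It includes bilinear energy transfer and anharmonic resonances. No rotating-wave approximation is made. We assume:

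(i) The graph whose edges are the pairs $a\ne b$ with $h_{ab}\ne0$ is connected.

(ii) For ordered pairs $a\neq b$, the vectors $\mu_a-\mu_b$ have distinct $z$ components, and none is parallel to the axis.

(iii) For some $\gamma\in(0,1]$, $\operatorname{dist}(l\theta,2\pi\mathbb Z)\ge\gamma/l^2$ for all integers $l\ge1$.

The kinetic energy provides (i). Conditions (ii) and (iii) hold for almost every dipole surface and twist.

A *pulse* is a smooth field that vanishes near both ends of its time interval and obeys $|E|,|\dot E|\le E_0$. Errors are measured in operator norm, up to a global phase. We treat two regimes:

(I) $E_0>0$ is arbitrary, and the $v_j$ are arbitrary with $J\le J_c$.

(II) The $v_j$ are translates of one function $v$ of arbitrary strength, and $E_0\ge E_c$.

The thresholds, and constants $C$ whose value may change from line to line, depend on $h,\mu_a,\gamma,r$, and on $E_0$ in (I) or $v$ in (II). They never depend on $n$, $x$, $L$ or $\epsilon$.

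**Theorem 1 (echo).** *There are thresholds $J_c>0$ and $E_c<\infty$ such that the following holds in either regime. For every $\epsilon\in(0,1)$ there is a pulse of duration at most $C\epsilon^{-C}$, vanishing during its first unit of time, whose propagator is within $n\epsilon$ of the identity. The same pulse works for all $n$ and $x$, and in regime (I) for all couplings.*

**Theorem 2 (computation).** *Let $w_j$ be the part of $H$ that is traceless on each of the sites $j,j+1$ and acts as the identity elsewhere. Suppose that $\|w_j\|\ge\chi$ for all $j<n$, where $0<\chi\le1$. In either regime, every circuit of $L$ unitaries on single sites or neighboring pairs is realized with error $\epsilon$ by one pulse of duration at most $C[nL/(\chi\epsilon)]^C$. A randomized algorithm constructs this pulse with polynomially many arithmetic operations and succeeds with probability at least 0.99.*

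The bound holds on the whole Hilbert space, so it includes leakage and relative phases. Qubits can be encoded in any vibrational eigenstates of a subunit, as in Ref. [1]. No auxiliary subunits are needed.

Several tools of the proof are borrowed. Concatenating cyclic permutations of a pulse sequence comes from NMR decoupling [16,17], and random decoupling from Ref. [18]. Recursive improvement of approximate inverses appears in Refs. [19,20], and Fourier synthesis of selective pulses in Ref. [21]. Exponentially weighted norms are used as in Ref. [14], and fractional moments as in localization theory [22,23].

The new step is a contraction that needs only polynomially many repetitions, although the number of error terms of a given range is exponential. A suitable random sum of $N$ conjugates cancels a given term with high probability, and otherwise may amplify it by $N$. The mean of the term need not decrease, but the mean of a small power of it does.

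To measure errors, let $X|a\rangle=|a+1\rangle$ and $Z|a\rangle=e^{2\pi ia/d}|a\rangle$. The operators on a site split into $2d-1$ subspaces, called *letters*. These are the spaces $X^a\cdot\{\text{diagonal matrices}\}$ with $a\ne0$, and the lines $\mathbb CZ^b$. The letter $\mathbb C1$ is blank.

A *word* $P$ assigns letters to the sites of $\mathbb Z$, with a finite nonempty support of nonblank letters. Its *hull* is the smallest interval containing the support, and $|P|$ is the number of sites in the hull. Let $\Phi_P$ be the component of an operator $\Phi$ in the corresponding tensor product. The projection onto each letter is an average of conjugations by operators $X^aZ^b$, weighted by phases. Hence $\|\Phi_P\|\le\|\Phi\|$.

A *majorant* is a translation-invariant function $\xi\ge0$ on words. It *dominates* a path $\Phi(t)$ if $\int\|\Phi_P(t)\|\,dt\le\xi(P)$ for every $P$. A single operator counts as a constant path of unit duration. We write $U\prec\xi$ if, up to a phase, $U$ is the propagator of a Hermitian path dominated by $\xi$. All majorants below are common to all chains of the regime considered. Put

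$$
[\xi]_\kappa={\sum_P}'e^{\kappa|P|}\,\xi(P)^s,\qquad s=\frac1{8\log_2d}, \tag{2}
$$

where the prime means that words are counted up to translation. This quantity is subadditive, and $[c\xi]_\kappa=c^s[\xi]_\kappa$. If $U\prec\xi$ and $U'\prec\xi'$, then $UU'\prec\xi+\xi'$. Moreover, $U$ is within $n[\xi]_\kappa^{1/s}$ of the identity.

**Lemma 1.** *Let $e^\kappa\ge2d$, $0<\delta\le1$ and $[\alpha]_{\kappa+\delta}\le\delta/16$. For each majorant $\xi$ there is a majorant $\alpha*\xi$, linear in $\xi$, with*

$$
[\alpha*\xi]_\kappa\le32\,\delta^{-2}[\alpha]_{\kappa+\delta}[\xi]_{\kappa+\delta} \tag{3}
$$

*and the following properties.*

*(a) If $U(t)\prec\alpha$ for each $t$ and $\xi$ dominates $\Phi(t)$, then $\alpha*\xi$ dominates $U\Phi U^\dagger-\Phi$.*

*(b) If $U$ is the propagator of a path dominated by $\alpha$, and $\bar\alpha$ dominates the time integral of that path, then $U\prec\bar\alpha+\alpha*\alpha$.*

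*Proof.* Expand $U\Phi_PU^\dagger-\Phi_P$ in the Dyson series, and expand the generator of $U$ in words. Collect the nested commutators that use the same nonempty multiset $\mathcal C$ of words. The sum over time orderings has norm at most $\|\Phi_P\|\prod_{Y\in\mathcal C}2\alpha(Y)$. It vanishes unless the hulls of $P$ and of the words in $\mathcal C$ form a connected overlapping family.

Let $\ell=\sum_{Y\in\mathcal C}|Y|$. Suppose the hulls cover $u$ sites, of which $o$ are covered more than once. Then $u+o\le|P|+\ell$. On a site covered once, the letter of the product is determined. The possible resulting words $P'$ therefore satisfy

$$
\sum_{P'}e^{\kappa|P'|}\le(2d)^oe^{\kappa u}\le e^{\kappa(|P|+\ell)} .
$$

Define $(\alpha*\xi)(P')$ as the sum of $\xi(P)\prod2\alpha(Y)$ over all connected $(P,\mathcal C)$ that can give $P'$. Then (a) holds, and

$$
[\alpha*\xi]_\kappa\le{\sum_P}'e^{\kappa|P|}\xi(P)^s\sum_{\mathcal C}\prod_{Y\in\mathcal C}y(Y),\qquad y(Y)=(2\alpha(Y))^se^{\kappa|Y|}.
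$$

Set $\lambda=\delta/(16[\alpha]_{\kappa+\delta})\ge1$ and $y'(Y)=\lambda e^{\delta|Y|}y(Y)$, so that $\sum'y'\le\delta/8$. For given $\ell$ we have $\prod y\le\lambda^{-1}e^{-\delta\ell}\prod y'$, and all words of $\mathcal C$ start in a fixed interval of $|P|+2\ell$ sites. Summing $\prod y'$ over all multisets of such words gives

$$
\prod_Y(1-y'(Y))^{-1}\le e^{\delta(|P|+2\ell)/4}.
$$

The sum over $\ell\ge1$ now bounds $\sum_{\mathcal C}\prod y$ by $2(\lambda\delta)^{-1}e^{\delta|P|/4}$. This proves (3).

For (b), let the path be $\Phi(t)$, $0\le t\le1$, and let $U_\sigma(t',t)$ be the propagator of $\sigma\Phi$. As $\sigma$ runs from 0 to 1, the unitary $U_\sigma(1,0)$ runs from $1$ to $U$ with generator $\int U_\sigma(1,t)\Phi(t)U_\sigma(1,t)^\dagger dt$. By (a), this is dominated by $\bar\alpha+\alpha*\alpha$. ∎

The twist of the helix allows sites to be distinguished by their angles $x_j$. Let $R$ be a large integer and put

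$$
\delta=R^{-1/2},\qquad Q=\lceil7R^2/\gamma\rceil,\qquad \rho=\gamma/(32Q^3R^2).
$$

An *arc* is an interval of angles of length $2\pi/Q$. By (iii), an arc contains at most one angle from any $R$ consecutive sites.

We use two partitions of the circle into $Q$ arcs, with boundaries at the even and at the odd multiples of $\pi/Q$. A *border site* has its angle within $\rho$ of a boundary of either partition. Among $R$ consecutive sites there is at most one border site. Indeed, two at distance $l<R$ would give $\operatorname{dist}(2Ql\theta,2\pi\mathbb Z)\le4Q\rho<\gamma/(2Ql)^2$, contrary to (iii).

Call a one-site unitary *monomial* if it is a power of $X$ times a diagonal unitary. Conjugation by it preserves every letter. A *frame* is a tensor product of one-site unitaries of which at most two, in any $R$ consecutive sites, are not monomial.

Conjugation by a frame preserves the support of a word and changes letters only at these exceptional sites. It therefore turns a path dominated by $\xi$ into one dominated by $S\xi$. Here $S\xi(P)$ is the sum of $\xi(P')$ over the words $P'$ with the same support that differ from $P$ at no more than two of any $R$ consecutive sites. There are at most $(3dR)^{2(1+|P|/R)}$ such words. For large $R$ this gives

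$$
[S\xi]_\kappa\le(3dR)^2[\xi]_{\kappa+\delta}. \tag{4}
$$

We can now construct gates. A *cycle with error $\zeta$* is a pulse that vanishes during its first unit of time and has propagator $W\prec\zeta$. From here on, $1\le\kappa-\ln(2d)\le2$. For an edge $(a,b)$ of the graph in (i), put

$$
\Gamma_f=\sum_jf(x_j)|a\rangle\langle b|_j+\text{h.c.}
$$

The complex function $f$ is supported in an arc, obeys $|f|\le\pi$, and has Lipschitz constant at most $R^9$.

**Lemma 2.** *For every $p\ge1$ there is an integer $A\ge p$ such that the following holds for large $R$. Given a cycle with $[\zeta]_\kappa\le R^{-A}$, there is for each $\Gamma_f$ a pulse, at most $R^A$ times as long, with propagator $e^{-i\Gamma_f}B$. Here $B\prec\eta$, the majorant $\eta$ is the same for all $\Gamma_f$, and $[\eta]_{\kappa-C\delta}\le R^{-p}$.*

*Proof.* Let $K=R^c$ and $A=49c$, with a large integer $c$. A majorant is *of order $u$* if $[\,\cdot\,]_{\kappa-C\delta}\le R^Cu^s$, with $C$ independent of $c$. Thus $\zeta$ is of order $K^{-49}$, while $H$, $M$ and $\Gamma_f$ have majorants of order 1. Repeated factors below share one majorant, so $m$ factors of order $u$ give order $mu$. The smallness condition of Lemma 1 holds at each use if $c$ is large.

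*Dipole phases.* We first realize the diagonal product unitary $\Lambda(k)=e^{ik\cdot M}$ for $|k|\le CK$. Put $\tau=K^{-12}$ and $k'=k/K^{38}$. Let $\beta\ge0$ be smooth, supported in $(0,1)$, with integral 1. Insert the field $E(t)=k'\tau^{-1}\beta(t/\tau)$ at the start of the cycle. Its amplitude and slope are at most $C\tau\le E_0$.

The propagator becomes $W\Lambda(k')B'$, where $B'$ is generated by

$$
-\Lambda(k'(t))^\dagger\,E(t)\cdot\big(e^{itH}Me^{-itH}-M\big)\,\Lambda(k'(t)),\qquad k'(t)=\int_0^tE .
$$

By Lemma 1(a), $B'$ is of order $\tau K^{-37}$. Conjugation by $\Lambda$ preserves majorants. Hence $K^{38}$ repetitions give $\Lambda(k)$ with an error of order $K^{-11}$.

*Evolution in both time directions.* For $0\le t<1$, waiting gives $e^{-itH}$, and omitting the first time $t$ of the cycle gives $We^{itH}$. Put $H_k=\Lambda(k)^\dagger H\Lambda(k)$. We thus obtain $e^{-itH_k}$ for $|t|<1$, with error factors of order $K^{-11}$ on either side. The diagonal part of $H_k$, which contains all the couplings, does not depend on $k$. The off-diagonal elements at site $j$ are

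$$
h_{a'b'}\exp[-ik\cdot O(x_j)(\mu_{a'}-\mu_{b'})]. \tag{5}
$$

*Selection.* By (ii), the circles $\{O(x)(\mu_{a'}-\mu_{b'})\}_x$ have positive radii and distinct nonzero heights. Choose a function $F$ on $\mathbb R^3$, supported inside a fixed cube, with $F(-y)=\overline{F(y)}$ and

$$
F(O(x)(\mu_a-\mu_b))=f(x)/h_{ab}.
$$

Let it vanish at the origin and on all circles other than those of $(a,b)$ and $(b,a)$. We can take $|F|\le C$ and Lipschitz constant at most $CR^9$.

The Fejér mean $\sum_lc_le^{-ik_l\cdot y}$ of degree $K$ approximates $F$ on the cube within $CR^9K^{-1/2}$. It has at most $CK^3$ terms, with $|k_l|\le CK$ and real coefficients $|c_l|\le C$. Adjust its constant term so that $\sum_lc_l=0$, which at most doubles the error. The diagonal part of $\sum_lc_lH_{k_l}$ then cancels exactly. By (5), this sum differs from $\Gamma_f$ by one-site terms of order $K^{-1/2}$.

*Product formula.* Let $U$ be the propagator of the pulse that implements $\prod_l\exp(-ic_lH_{k_l}/K^7)$. Then $e^{i\Gamma_f/K^7}U$ is generated by a path of order $K^{-4}$. The error factors contribute order $K^{-8}$ to this path, and its time integral is of order $K^{-15/2}$. By Lemma 1(b), $U=e^{-i\Gamma_f/K^7}B''$ with $B''$ of order $K^{-15/2}$.

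Repeat this pulse $K^7$ times and move all errors to the right. They are conjugated by operators $e^{-it\Gamma_f}$, which are frames. By (4) the total error is of order $K^{-1/2}$. Thus $[\eta]_{\kappa-C\delta}\le R^{C-cs/2}\le R^{-p}$ for large $c$. The duration is at most that of $CK^{48}\le R^A$ cycles. ∎

Givens elimination along a spanning tree of the graph in (i), followed by Euler decompositions, factorizes any one-site unitary $g$. Up to a phase, it gives at most $C$ factors $\exp[-i(u|a\rangle\langle b|+\text{h.c.})]$, with $(a,b)$ an edge and $|u|\le\pi$. For $g=1$ we take the empty product.

For an arc $I$, let $f_I$ be the trapezoid that vanishes outside $I$ and equals 1 at points of $I$ at least $\rho$ from its ends. Replacing each $u$ by $uf_I(x_j)$ gives a product $g[I]$ of gates of Lemma 2. It acts as $g$ where $f_I=1$, and trivially outside $I$. These gates are now used to improve the cycle from which they were built.

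**Lemma 3.** *There are constants $A$ and $C$ such that the following holds for large $R$. From a cycle with $[\zeta]_\kappa\le R^{-A}$, a random construction gives a cycle at most $R^C$ times as long whose error obeys $[\zeta']_{\kappa-C\delta}\le R^{-2A}$ with probability at least $1-C/R$.*

*Proof.* Take $A$ from Lemma 2, for a value of $p$ fixed below. Put $q=\lceil20\log_2R\rceil$ and $N=d^{4q}$. Then $N\le R^C$, and $N^s=2^{q/2}$ by (2). We perform $2A$ rounds.

*Random frames.* For each round, assign independent uniform labels $z_I,z_I'\in\mathbb Z_d^q$ to every arc of both partitions. For $\mathbf t=(t_1,\dots,t_4)\in(\mathbb Z_d^q)^4$ define

$$
G(\mathbf t)=\prod_IX^{z_I\cdot t_1}[I]\ \prod_IZ^{z'_I\cdot t_2}[I]\ \prod_{I'}X^{z_{I'}\cdot t_3}[I']\ \prod_{I'}Z^{z'_{I'}\cdot t_4}[I'], \tag{6}
$$

where $I$ runs over the first partition and $I'$ over the second. Every partial product of the elementary gates in (6) is a frame. Only the border sites and the sites of the arc being processed can be exceptional.

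Form an initial cycle as follows. Start with the given cycle. Then append the pulses for $G(\mathbf t)$ and $G(\mathbf t)^{-1}$, for every $\mathbf t$ and every round. The inverse is built by undoing the elementary gates in reverse order. At most $m=CANQ$ elementary gates are used, so this cycle has error

$$
\alpha=\zeta+mS\eta,\qquad [\alpha]_{\kappa-C\delta}\le R^{C-p}. \tag{7}
$$

For large $R$, this $C$ is independent of $p$. For each round and each $\mathbf t$, some initial segment of the cycle has propagator $G(\mathbf t)B_{\mathbf t}$ with $B_{\mathbf t}\prec\alpha$. For $\mathbf t=0$ we use the empty segment. The majorant $\alpha$ does not depend on the labels.

*One round.* Suppose the current cycle begins with the initial cycle and has propagator $W$, generated by a path $\Phi$ dominated by $\xi$. Suppose also that $\xi$ depends only on the labels of earlier rounds, and that $[\xi]_{\kappa'}\le R^{C-p}$ at the current weight $\kappa'$. Initially $\xi=\alpha$.

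Cut off the segment belonging to $\mathbf t$ and move it to the end. The resulting pulse has exactly the propagator

$$
G(\mathbf t)B_{\mathbf t}\,W\,B_{\mathbf t}^\dagger G(\mathbf t)^\dagger .
$$

Concatenate these $N$ pulses, beginning with $\mathbf t=0$. The result is again a cycle that begins with the initial cycle. By Lemma 1(a), its generating path is dominated by $\xi_1=NS(\xi+\alpha*\xi)$. Up to a remainder dominated by $NS(\alpha*\xi)$, the time integral of this path is

$$
\Psi=\sum_{\mathbf t}G(\mathbf t)\Big(\int\Phi\Big)G(\mathbf t)^\dagger .
$$

*Cancellation.* Consider a word $P$ with $|P|\le R$. Its hull contains at most one border site. Let $\mathcal V$ be the sum of the spaces of all words with the same support that agree with $P$ away from that site. Conjugation by each of the four factors in (6) preserves $\mathcal V$ and the sum of the remaining word spaces.

For at least one partition, no site of the hull is within $\rho$ of a boundary. The sites of the hull lie in distinct arcs $I(j)$ of that partition, and its two factors in (6) act on them as exact powers of $X$ and $Z$. There are two cases for a word of $\mathcal V$.

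- If it has off-diagonal letters, with shifts $a_j$, the sum over the $Z$ factor annihilates it unless $\sum_ja_jz'_{I(j)}=0$.
- If it is $\bigotimes_jZ^{b_j}$, the sum over the $X$ factor annihilates it unless $\sum_jb_jz_{I(j)}=0$.

In either case the exception has probability at most $2^{-q}$, because each of the $q$ independent coordinates is uniform on a nonzero subgroup of $\mathbb Z_d$.

As $x$ varies, the hull is assigned to the arcs of a partition in at most $QR$ ways. Call $P$ *bad* if an exception occurs for either partition, for any such assignment, and for any of the at most $2dR$ words with the same support that differ from $P$ in at most one letter. This event is translation invariant, is the same for all chains, and has probability at most $4dQR^22^{-q}$.

The sum over $\mathbf t$ is a composition of four sums. If $P$ is not bad, two consecutive ones together annihilate $\mathcal V$, so $\Psi_P=0$.

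*Contraction.* It follows that $\Psi$ is dominated by the majorant $\xi_0$ that equals $NS\xi$ on bad words and on words longer than $R$, and vanishes otherwise. By (4), its expectation over the labels of this round obeys

$$
\mathbb E[\xi_0]_{\kappa'-2\delta}\le2^{q/2}\big(4dQR^22^{-q}+e^{-\delta R}\big)(3dR)^2[\xi]_{\kappa'}\le R^{-3}[\xi]_{\kappa'} . \tag{8}
$$

Markov's inequality gives $[\xi_0]_{\kappa'-2\delta}\le R^{-2}[\xi]_{\kappa'}$ with probability at least $1-1/R$. By Lemma 1(b), the new cycle has error

$$
\xi_{\rm new}=\xi_0+NS(\alpha*\xi)+\xi_1*\xi_1 .
$$

By (3), (4) and (7), the last two terms contribute at most $R^{C-p}[\xi]_{\kappa'}$ at weight $\kappa'-3\delta$, with $C$ independent of $p$. Fix $p$ so large that this factor is at most $R^{-2}$ and the smallness conditions of Lemma 1 hold. Then

$$
[\xi_{\rm new}]_{\kappa'-3\delta}\le R^{-1}[\xi]_{\kappa'} .
$$

The new majorant does not depend on later labels, so the round can be repeated. After $2A$ rounds the error has the stated size, and the initial cycle has been lengthened by the factor $N^{2A}$. ∎

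*Proof of Theorem 1.* Put $R_k=R_0^{2^k}$. Choose the integer $R_0$ so large that Lemmas 2 and 3 apply, that $\sum_kCR_k^{-1/2}\le1$, and that $\sum_kC/R_k\le0.01$. In making this choice we assume $J\le1$ in regime (I) and $E_0\ge1$ in regime (II).

Suppose we have one cycle with $[\zeta]_\kappa\le R_0^{-A}$ at $\kappa=\ln(2d)+2$. With probability at least 0.99, Lemma 3 then gives for every $k$ a cycle with

$$
[\zeta_k]_{\ln(2d)+1}\le R_k^{-A},\qquad\text{duration}\le C\prod_{i<k}R_i^C\le CR_k^C . \tag{9}
$$

The first $k$ with $R_k\ge1/\epsilon$ has $R_k\le\max(R_0,\epsilon^{-2})$, and its cycle proves the theorem. It remains to supply the first cycle.

*Regime (I).* No field is needed. By Dirichlet's simultaneous approximation theorem there is $T\ge1$ with $e^{-iTh}=e^{-i\Delta}$ and $\|\Delta\|$ as small as desired. In the interaction picture, $e^{-iTH}\prec\zeta$, where $\zeta=\|\Delta\|+(r+1)JT$ on words of length at most $r+1$ and $\zeta=0$ otherwise. Choose $T$ first and then $J_c$.

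*Regime (II).* We need a continuity property. Let two Hamiltonians on a fixed interval $[0,T]$ be sums of uniformly bounded terms of range $r$. Let $\Sigma(t)$ be the integral of their difference up to time $t$, and suppose its local terms have norms at most $\sigma$. Then their propagators differ by a factor $B\prec\xi$, where $[\xi]_\kappa\to0$ as $\sigma\to0$, uniformly in $n$.

To see this, let $U_\lambda(t)$ be the propagator of the linear interpolation $\tilde H_\lambda(t)$ between them. Integration by parts gives

$$
iU_\lambda(T)^\dagger\partial_\lambda U_\lambda(T)=U_\lambda(T)^\dagger\Sigma(T)U_\lambda(T)-i\int_0^TU_\lambda^\dagger[\tilde H_\lambda,\Sigma]U_\lambda\,dt .
$$

The right side consists of local terms of norm $O(\sigma)$, evolved for a bounded time. We apply the Lieb–Robinson bound for finite-range interactions [24,25]. For every $\nu>0$, it places such a term within $O(\sigma e^{-\nu\ell})$ of an operator supported within distance $\ell$ of its original position, uniformly in $n$. Hence we may take $\xi(P)=O(\sigma e^{-\nu|P|/2})$. Up to translation there are at most $(2d)^\ell$ words of length $\ell$, so a large $\nu$ gives $[\xi]_\kappa=O(\sigma^s)$.

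Now use an axial field $E=\dot k$, with $k(t)$ vanishing near both ends. Its propagator is that of $H_{k(t)}$. Write $H=D+H'$, with $D$ the diagonal part, and put $y_{ab}=(\mu_a-\mu_b)_z$. Average $H_k$ over a long interval of $k_z$, with weight 1 or with the nonnegative weight $1-d^{-2}\sum_{a\ne b}e^{ik_zy_{ab}}$. By (ii) and (5), this shows that $D$ and $D-d^{-2}H'$ are limits of convex combinations of the $H_k$. Furthermore,

$$
-H=d^2(D-d^{-2}H')+(d^2+1)(-D).
$$

Start from $H$ for one unit of time followed by $-H$ for one unit, which gives the identity. Modify the second part in three steps.

1. Replace $-H$ by a rapid alternation of $D-d^{-2}H'$ and $-D$, for total times $d^2$ and $d^2+1$.
2. Replace each factor $e^{itD}$ by $e^{-i(T'-t)D}$. The local terms of $D$ take finitely many values, independent of $n$. By Dirichlet's theorem, $T'\ge t$ can be chosen so that $T'$ times each value is close to $2\pi\mathbb Z$. The replacement then amounts to a small change of the local terms of $-D$.
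3. Replace $D$ and $D-d^{-2}H'$ by rapid alternations of the $H_k$, and smooth the jumps of $k(t)$ on short intervals.

By the continuity property, each step in turn can be made with arbitrarily small error. We obtain a field with $[\zeta]_\kappa\le R_0^{-A}$ for all $n$ and $x$. Let $E_c\ge1$ bound its amplitude and slope. ∎

*Proof of Theorem 2.* Use the cycle (9) with $R=R_k\ge n$. An arc centered at $x_j$ contains no other angle of the chain. Lemma 2 therefore gives every one-site gate with error at most $Cn/R$, in time $CR^C$. The evolutions $e^{-itH}$ with $|t|<1$ are available with the same bounds.

Two-site gates follow by the standard simulation of one interaction by another [26]. Let $\mathcal E_i$ be the average over conjugations by $X^aZ^b$ on site $i$. Then

$$
w_j=(1-\mathcal E_j)(1-\mathcal E_{j+1})\prod_i\mathcal E_i\,H,
$$

where $i$ runs over the other sites within distance $r$ of the pair.

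The adjoint representation of $SU(d)$ is absolutely irreducible. By Burnside's theorem, a fixed finite set of conjugations therefore spans all real linear maps on traceless Hermitian matrices. Their tensor products span all such maps on two-site interactions. Any interaction of bounded norm is the image of $w_j$ under a map of norm at most $C/\chi$.

Write a two-site gate as $e^{-i\Theta}$ with $\|\Theta\|\le\pi$. We conclude that

$$
\Theta=\text{constant}+\text{one-site terms}+\sum_{i\le C}c_i\,g_iHg_i^\dagger,\qquad |c_i|\le C/\chi,
$$

where the $c_i$ are real and each $g_i$ is a product of at most $C$ one-site gates. A first-order product formula with $m$ steps has error at most $Cn^2/(\chi^2m)$. The whole circuit thus has error at most

$$
CL\left(\frac{n^2}{\chi^2m}+\frac{mn}{R}\right).
$$

Take $m=\lceil2CLn^2/(\chi^2\epsilon)\rceil$, and let $R$ be the first $R_k$ exceeding $2CLmn/\epsilon$. The error is then at most $\epsilon$, and the duration has the stated bound.

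The first cycle is fixed once for all circuits. The rest of the construction draws random labels, factorizes matrices of fixed size, evaluates Fourier coefficients to inverse polynomial accuracy, and copies segments of pulses. All of this takes polynomially many operations. The majorants are never computed. ∎

These results concern scaling and are not a laboratory prescription. The exponents produced by the proof are very large. We have not estimated the thresholds for a specific molecule, and they depend on the grid size $d$. The pulses have bounded amplitude and slope, but they are not band limited, and their timing must become polynomially finer as the accuracy increases.

The model also assumes an oriented molecule with a regular twist, identical dipole surfaces and couplings of finite range. Long-range dipolar tails, radiative decay, coupling to a substrate, state preparation and readout are not treated. Vibrational redistribution among all modes contained in (1) is treated in full.

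In summary, a helical macromolecule with permanent anharmonic couplings can execute any quantum circuit on its vibrational qubits, to any accuracy, in polynomial time. One uniform field of fixed peak strength suffices, and the pulses are found without OCT. Within the model (1), this proves the favorable scaling anticipated in Ref. [1].

---

[1] C. M. Tesch and R. de Vivie-Riedle, Phys. Rev. Lett. **89**, 157901 (2002).

[2] J. P. Palao and R. Kosloff, Phys. Rev. Lett. **89**, 188301 (2002).

[3] D. Weidinger and M. Gruebele, Mol. Phys. **105**, 1999 (2007).

[4] E. Berrios, M. Gruebele, D. Shyshlov, L. Wang, and D. Babikov, J. Phys. Chem. A **116**, 11347 (2012).

[5] S. Lloyd, Science **261**, 1569 (1993).

[6] D. P. DiVincenzo, Phys. Rev. A **51**, 1015 (1995).

[7] H.-Y. Hu *et al.*, arXiv:2508.19075.

[8] M. Werner, arXiv:2607.01227.

[9] F. Cesa and H. Pichler, Phys. Rev. Lett. **131**, 170601 (2023).

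[10] E. Onorati, H. Apel, M. M. Wolf, and T. Cubitt, arXiv:2610.01878.

[11] D. Nagaj and P. Wocjan, Phys. Rev. A **78**, 032311 (2008).

[12] L. Viola and E. Knill, Phys. Rev. Lett. **90**, 037901 (2003).

[13] K. Khodjasteh, D. A. Lidar, and L. Viola, Phys. Rev. Lett. **104**, 090501 (2010).

[14] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[15] T. Mori, H. Zhao, F. Mintert, J. Knolle, and R. Moessner, Phys. Rev. Lett. **127**, 050602 (2021).

[16] M. H. Levitt, R. Freeman, and T. Frenkiel, J. Magn. Reson. **50**, 157 (1982).

[17] J. S. Waugh, J. Magn. Reson. **49**, 517 (1982).

[18] L. Viola and E. Knill, Phys. Rev. Lett. **94**, 060502 (2005).

[19] I. S. B. Sardharwalla, T. S. Cubitt, A. W. Harrow, and N. Linden, arXiv:1602.07963.

[20] A. Bouland and T. Giurgica-Tiron, arXiv:2112.02040.

[21] B. Pryor and N. Khaneja, J. Chem. Phys. **125**, 194111 (2006).

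[22] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[23] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[24] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[25] B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

[26] M. A. Nielsen, M. J. Bremner, J. L. Dodd, A. M. Childs, and C. M. Dawson, Phys. Rev. A **66**, 022317 (2002).
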